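\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SolA}{\mathit{Sol}(A_{n-1})}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\mon}{\mathbf{m}}
\newcommand{\Vn}{V^{\otimes n}}

\begin{document}
\title[The peak algebra and three letters]{The peak algebra is determined by Lie monomials in three letters}
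\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aguiar, Nyman, and Orellana identified the peak algebra $\PP_n$ as the set of elements of $\field S_n$ that preserve certain spans of Lie monomials in $\Vn$, where $d=\dim V\geq n$. We show that in characteristic zero $d=3$ is enough for every $n$, and that the group algebra can be left out of the statement: every linear endomorphism of $\Vn$ that preserves these spans is induced by a unique element of $\PP_n$. We also determine all fields and dimensions for which this holds. For $n\geq4$, the exact condition is $d\geq3$ in characteristic zero, $d\geq3$ and $n<(p-1)(d-1)$ in odd characteristic $p$, and $d\geq n$ in characteristic $2$. For $d=2$ in characteristic zero, the endomorphisms in question form a larger algebra, of which we give a basis. The same problem is solved for the descent algebra, for the ideals $\PP_n^j$, and for the higher order peak algebras.
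\end{abstract}

\maketitle

\section*{Introduction}

Let $\sigma\in S_n$ and put $\sigma(0)=0$. An index $i\in\{1,\ldots,n-1\}$ is a descent of $\sigma$ when $\sigma(i)>\sigma(i+1)$, and it is a peak when also $\sigma(i-1)<\sigma(i)$. Grouping permutations by their descents produces Solomon's descent algebra $\SolA$~\cite{Sol}. Grouping them by their peaks produces a subalgebra $\PP_n$, the peak algebra of~\cite{ABN}, which extends the non-unital algebra of Nyman~\cite{Nym}.

Both algebras can be recognized from the way they act on the tensor algebra of a vector space $V$ of dimension at least $n$. Garsia and Reutenauer proved that an element of the group algebra lies in $\SolA$ exactly when it sends each product of homogeneous Lie polynomials to a combination of rearrangements of that product~\cite[Theorem 4.5]{GR}. Schocker found a corresponding description of Nyman's algebra~\cite[Main Theorem 8]{Sch}. The main result of Aguiar, Nyman, and Orellana~\cite[Theorem 7.5]{ANO} is that an element of the group algebra lies in $\PP_n$ exactly when it preserves all the subspaces
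\begin{equation}\label{E:intro}
\Span\{x_1\cdots x_u\,y_{\sigma(1)}\cdots y_{\sigma(v)}\mid\sigma\in S_v\},
\end{equation}
where the $x_i$ are homogeneous Lie polynomials of even degree and the $y_i$ are homogeneous Lie polynomials of odd degree. They extend this to a chain of ideals $\PP_n^j$~\cite[Theorem 7.8]{ANO}.

The proof in~\cite{ANO} evaluates on $n$ linearly independent vectors. It also uses idempotents whose coefficients have all primes up to $n$ in their denominators, so it applies when the characteristic is zero or larger than $n$. Subsequent work has produced peak algebras of every order $r\geq2$~\cite{KT,ANT} and has developed the representation theory of the peak algebras~\cite{NST,ABR}. We know of no version of the characterization for $\dim V<n$, where the group algebra no longer acts faithfully.

In this paper we start from an arbitrary linear endomorphism of $\Vn$, with $V$ of any dimension over any field, and we find exactly when the subspaces~\eqref{E:intro} force it to come from the peak algebra. In characteristic zero, three letters suffice for all $n$, and two do not once $n\geq4$. For the descent algebra, two letters suffice.

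\subsection*{Notation}
The field $\field$ is arbitrary and $p\geq0$ is its characteristic. We fix $n\geq1$ and a vector space $V$ of finite dimension $d\geq2$ (for infinite dimension see Remark~\ref{R:infinite}). We call $n$ \emph{admissible} if
\begin{equation}\label{E:admissible}
p=0\quad\text{or}\quad n<\max\{p,\ d+1,\ (p-1)(d-1)\}.
\end{equation}
In positive characteristic this amounts to
\[
\begin{cases}
n<(p-1)(d-1)&\text{if $p$ is odd and $d\geq3$,}\\
n<p&\text{if $p$ is odd and $d=2$,}\\
n\leq d&\text{if $p=2$.}
\end{cases}
\]
In each of these three cases $n\leq(p-1)d$.

The tensor algebra $T(V)$ carries the coproduct for which the elements of $V$ are primitive. The Lie subalgebra generated by $V$ is $L=\bigoplus_{s\geq1}L_s$. A \emph{Lie polynomial} is an element of some $L_s$; thus Lie polynomials are always homogeneous, and they are primitive. A \emph{Lie monomial} is a product $\ell_1\cdots\ell_k$ of $k$ such factors, for some $k$. We write
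\[
W(\ell_1,\ldots,\ell_k):=\Span\{\ell_{\sigma(1)}\cdots\ell_{\sigma(k)}\mid\sigma\in S_k\}.
\]
The group $S_n$ acts on $\Vn$ by $(v_1\cdots v_n)\cdot\sigma=v_{\sigma(1)}\cdots v_{\sigma(n)}$, and $\field S_n$ acts by zero on the other components of $T(V)$.

Let $[m]=\{1,\ldots,m\}$. For $J\subseteq[n-1]$, $X_J$ is the sum of the permutations whose descents all lie in $J$. These elements form a basis of $\SolA$. If $J$ is the set of proper partial sums of a composition $\beta$ of $n$, we also write $X_\beta$ for $X_J$. The Fibonacci numbers are normalized by $f_0=f_1=1$, so that $\dim\PP_n=f_n$.

\subsection*{Contents}
Section~\ref{S:bases} recalls a basis of the peak algebras that is defined over the integers. It comes from the work of Schocker~\cite{Sch}, Krob and Thibon~\cite{KT}, and Novelli, Saliola, and Thibon~\cite{NST}. With it, the peak algebra, its ideals, their higher order versions, and the descent algebra become members of one family $\PP_n^{r,j}$, and we can treat them together. Section~\ref{S:tools} collects the elementary facts on polarization and on Lazard elimination that we need.

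Section~\ref{S:local} is the core of the argument. We consider symmetric multilinear maps that send Lie polynomials $\ell_1,\ldots,\ell_k$ into $W(\ell_1,\ldots,\ell_k)$, and we find all of them when $n$ is admissible (Proposition~\ref{P:local}). The free generators supplied by elimination take over the role of the $n$ independent vectors in~\cite{GR,ANO}. They generate only a proper subalgebra of $T(V)$, but we show that a map of this kind is determined by its value on a single monomial in them (Lemma~\ref{L:rigid}).

In Section~\ref{S:descent} we deduce the Garsia--Reutenauer characterization for arbitrary endomorphisms and all admissible $n$ (Theorem~\ref{T:descent}). We then construct a counterexample for each $n$ that is not admissible (Proposition~\ref{P:exotic}).

The main result is Theorem~\ref{T:main}, in Section~\ref{S:main}. It says that $\PP_n^{r,j}$ acts faithfully on $\Vn$ exactly when $p=0$ or $n\leq(p-1)d$, and that it is characterized by its action on Lie monomials exactly when $n$ is admissible, apart from the exception $r=d=2$, $j\geq2$. In the exceptional case we describe the additional endomorphisms. Corollary~\ref{C:peak} spells this out for the peak algebra.

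\section{Bases of the peak algebras}\label{S:bases}

The convolution product $\ast$ on $\bigoplus_m\field S_m$ corresponds to the convolution of endomorphisms of $T(V)$~\cite{MR}. So, for homogeneous primitive elements $\ell_1,\ldots,\ell_k$,
\begin{equation}\label{E:convolution}
(\ell_1\cdots\ell_k)\cdot(\phi_1\ast\cdots\ast\phi_h)=\sum_{I_1\sqcup\cdots\sqcup I_h=[k]}(\ell_{I_1}\cdot\phi_1)\cdots(\ell_{I_h}\cdot\phi_h),
\end{equation}
where $\ell_I$ is the product of the $\ell_i$, $i\in I$, taken from left to right. If $1_m$ is the identity of $S_m$, then $X_{(b_1,\ldots,b_h)}=1_{b_1}\ast\cdots\ast1_{b_h}$. This gives the following well-known fact~\cite[Theorem 2.1]{GR}.

\begin{lemma}\label{L:X}
Let $\beta$ be a composition of $n$ with $h$ parts and let $\ell_1,\ldots,\ell_k$ be homogeneous primitive elements of total degree $n$. Then $(\ell_1\cdots\ell_k)\cdot X_\beta$ lies in $W(\ell_1,\ldots,\ell_k)$. It is zero if $h>k$. If $h=k$, it is the sum of $\ell_{\sigma(1)}\cdots\ell_{\sigma(k)}$ over those $\sigma\in S_k$ for which $(\deg\ell_{\sigma(1)},\ldots,\deg\ell_{\sigma(k)})=\beta$.\qed
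\end{lemma}

Fix an integer $r\geq2$. Call a positive integer \emph{singular} if it is divisible by $r$ and \emph{regular} otherwise, and apply the same words to Lie polynomials according to their degree. For regular $m$, let
\[
\Gamma_m:=\sum_{J\subseteq[m-1]\cap r\Z}(-1)^{\#J}X_J\in\field S_m.
\]
Up to sign, this is the sum of the permutations with descent set $[m-1]\cap r\Z$. Put $C=\sum_{i\geq0}1_{ri}$ and $\Gamma=1_0+\sum_{m\text{ regular}}\Gamma_m$. Expanding the convolution inverse of $C$ as a geometric series gives the identity of~\cite[proof of Lemma 3.13]{KT}:
\begin{equation}\label{E:tangent}
C\ast\Gamma=\sum_{m\geq0}1_m.
\end{equation}
A composition $\alpha=(\alpha_1,\ldots,\alpha_h)$, possibly empty, is \emph{regular} if all its parts are. In that case we let $\Gamma_\alpha:=\Gamma_{\alpha_1}\ast\cdots\ast\Gamma_{\alpha_h}$.

\begin{definition}\label{D:peak}
For $0\leq j\leq\lfloor n/r\rfloor$, let $\PP_n^{r,j}$ be the span of the elements $1_{ri}\ast\Gamma_\alpha$, where $0\leq i\leq j$ and $\alpha$ is a regular composition of $n-ri$.
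\end{definition}

These elements are linearly independent, because
\begin{equation}\label{E:triangular}
1_{ri}\ast\Gamma_\alpha=X_{(ri,\alpha)}+(\text{an integer combination of $X_\beta$ with more parts}),
\end{equation}
where the part $ri$ is omitted if $i=0$.

\begin{proposition}\label{P:identify}
\begin{itemize}
\item[(i)] If $r>n$, then $\PP_n^{r,0}=\SolA$.
\item[(ii)] $\PP_n^{2,j}$ is the ideal $\PP_n^j$ of~\cite{ANO}. In particular, $\PP_n^{2,\lfloor n/2\rfloor}=\PP_n$.
\item[(iii)] Over $\mathbb{C}$, $\PP_n^{r,0}$ is the peak algebra of order $r$ of~\cite{KT}, and $\PP_n^{r,\lfloor n/r\rfloor}$ is its unital version of~\cite{ANT}.
\end{itemize}
\end{proposition}
\begin{proof}
Part (i) follows from~\eqref{E:triangular}.

For (ii), take first $\field=\mathbb{Q}$. By~\cite[Corollary 3.3 and Proposition 5.1]{ANO}, we have $\PP_n^j=\sum_{i\leq j}1_{2i}\ast\PP_{n-2i}^0$, and $\bigoplus_m\PP_m^0$ is generated under convolution by the elements $Q_{(0,m)}$, $m$ odd. Here $Q_{(0,m)}$ is the sum of the permutations with peak set $\{2,4,\ldots,m-1\}$, which is $\pm\Gamma_m$. This proves (ii) over $\mathbb{Q}$. The basis of $\PP_n^j$ in~\cite[Corollary 3.3(a)]{ANO} and the basis in Definition~\ref{D:peak} both extend to bases of $\Z S_n$, by unitriangularity. Hence they span the same lattice, and so the same space over every field. (In characteristic $2$, which is not considered in~\cite{ANO}, we take this space as the definition of $\PP_n^j$.)

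The first assertion of (iii) is~\cite[Corollary 3.17]{KT}. The unital version is by definition the right module over $\bigoplus_m\PP_m^{r,0}$ generated by all the $1_m$, so it contains our elements. Its Hilbert series is $(1-t-\cdots-t^r)^{-1}$~\cite[Theorem 4.1]{ANT}, and this series also counts the pairs $(ri,\alpha)$.
\end{proof}

For $r=2$, the next lemma corresponds to one direction of~\cite[Main Theorem 8]{Sch} and to the computations in~\cite[Section 7.3]{ANO}. The proof given here involves no division.

\begin{lemma}\label{L:singular}
Let $x$ be a singular Lie polynomial and $t\in T(V)$. Then $(xt)\cdot\Gamma_m=0$ for every regular $m$. Moreover, for every regular composition $\alpha$,
\begin{equation}\label{E:singular}
(xt)\cdot(1_{ri}\ast\Gamma_\alpha)=\begin{cases}
x\bigl(t\cdot(1_{ri-\deg x}\ast\Gamma_\alpha)\bigr)&\text{if }\deg x\leq ri,\\
0&\text{otherwise.}\end{cases}
\end{equation}
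\end{lemma}
\begin{proof}
Let $t$ be homogeneous, with coproduct $\sum t'\otimes t''$. The series $C$ acts as the projection onto the degrees divisible by $r$, so $(xt')\cdot C=x(t'\cdot C)$. Since $x$ is primitive, \eqref{E:tangent} gives
\begin{align*}
xt&=\sum x(t'\cdot C)(t''\cdot\Gamma)+\sum(t'\cdot C)\bigl((xt'')\cdot\Gamma\bigr)\\
&=xt+\sum(t'\cdot C)\bigl((xt'')\cdot\Gamma\bigr).
\end{align*}
The last sum therefore vanishes. It consists of $(xt)\cdot\Gamma$ and of terms with $\deg t''<\deg t$. By induction on $\deg t$ we get $(xt)\cdot\Gamma=0$. Consequently, when the left side of~\eqref{E:singular} is expanded by the coproduct, a term can be nonzero only if $x$ is assigned to the factor $1_{ri}$. These terms add up to the right side.
\end{proof}

\section{Polarization and elimination}\label{S:tools}

\subsection{Polarization}
Let $M=\bigoplus_s M_s$ be a graded vector space with finite-dimensional components. A homogeneous basis of $M$ defines a multigrading, by the number of occurrences of each basis vector, on the tensor algebra of $M$, on the free Lie algebra, and on tensor products of symmetric powers of their homogeneous components. The groups $GL(M_s)$ act on all these spaces. So does the derivation $D_{z\to z'}$, defined for distinct basis vectors $z,z'$ of equal degree, which sends $z$ to $z'$ and all other basis vectors to zero.

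\begin{lemma}\label{L:equivariant}
Let $F$ be a linear map between two of these spaces that preserves the multigrading defined by every homogeneous basis of $M$. Then $F$ commutes with the groups $GL(M_s)$ and with the derivations $D_{z\to z'}$.
\end{lemma}
\begin{proof}
Fix a homogeneous basis. Let $g$ send $z$ to $z+z'$ and fix the other basis vectors. Then $g$ acts as $\sum_iD^{(i)}$ and $g^{-1}$ acts as $\sum_i(-1)^iD^{(i)}$, where $D^{(i)}$ lowers the degree in $z$ by $i$ and raises the degree in $z'$ by $i$. Here $D^{(0)}$ is the identity and $D^{(1)}=D_{z\to z'}$. By the hypothesis for the transformed basis,
\[
g^{-1}Fg=\sum_{i,i'}(-1)^iD^{(i)}FD^{(i')}
\]
preserves the original multigrading. Since $F$ does too, the terms with a given positive value of $i+i'$ add up to zero. Hence $g^{-1}Fg=F$ and $FD^{(1)}=D^{(1)}F$. Finally, $F$ commutes with diagonal matrices, and these generate $GL(M_s)$ together with the elements $g$.
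\end{proof}

We write $\circ$ for the product in a symmetric algebra. The next lemma is stated so as to cover finite fields.

\begin{lemma}\label{L:span}
Let $\tau:M\to M'$ be a surjection of finite-dimensional vector spaces, with $\dim M'=e$. Let $\mu_1,\ldots,\mu_e$ be non-negative integers with sum $m$ such that each $\mu_i!$ is nonzero in $\field$. Then $S^m(M)$ is spanned by the elements $v_1^{\mu_1}\circ\cdots\circ v_e^{\mu_e}$ for which $\tau(v_1),\ldots,\tau(v_e)$ is a basis of $M'$.
\end{lemma}
\begin{proof}
Let $\eta$ be a linear form that vanishes on these elements. Regard $P=\eta(v_1^{\mu_1}\circ\cdots\circ v_e^{\mu_e})$ as a polynomial in the coordinates of the $v_i$. Then $P\cdot\det(\tau(v_1),\ldots,\tau(v_e))$ vanishes at every point of $M^e$, and it is homogeneous of degree $\mu_i+1\leq\#\field$ in $v_i$.

A homogeneous polynomial of degree at most $\#\field$ that vanishes at every point is zero. Indeed, evaluation at the coordinate vectors shows that it contains no pure power, so its degree in each variable is less than $\#\field$. Applying this to one vector $v_i$ at a time, we find $P=0$.

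Each coefficient of $P$ is a nonzero product of multinomial coefficients times the value of $\eta$ on a monomial in a basis of $M$, and every monomial of degree $m$ appears. So $\eta=0$.
\end{proof}

The following is a special case of Wilson's theorem on inclusion matrices~\cite{Wil}. We include the short proof.

\begin{lemma}\label{L:injective}
Let $p>0$ and let $a\neq b$ belong to a basis of $V$. Then $D_{a\to b}$ is injective on each multihomogeneous component of $T(V)$ whose degree $q$ in $b$ is at most $p-2$ and whose degree in $a$ exceeds $q$.
\end{lemma}
\begin{proof}
Fix the positions of the other letters. An element of the kernel then gives a function $c$ on the $q$-subsets of a set with at least $2q+1$ elements, such that $\sum_{I\subset K}c(I)=0$ for each $(q+1)$-subset $K$. Given a $q$-subset $I_0$, restrict to a $(2q+1)$-subset containing it. Let $g_i$ be the sum of $c(I)$ over the $I$ with $\#(I\cap I_0)=i$, and let $g_{-1}=0$. Adding the equations for all $K$ with $\#(K\cap I_0)=i$ yields
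\[
(i+1)g_i+(q-i+1)g_{i-1}=0\qquad(0\leq i\leq q).
\]
Since $q+1<p$, all $g_i$ vanish. In particular $c(I_0)=g_q=0$.
\end{proof}

\subsection{Elimination}
From now on $e:=d-1$, and $a_1,\ldots,a_e,b$ is a fixed basis of $V$. Let
\[
z_{s,i}:=(\ad b)^{s-1}(a_i),\qquad Z_s:=\Span\{z_{s,1},\ldots,z_{s,e}\}\subseteq L_s,\qquad Z:=\bigoplus_{s\geq1}Z_s.
\]
We call the $z_{s,i}$ \emph{$Z$-letters} and their products \emph{$Z$-words}. Note that $z_{1,i}=a_i$ and $[b,z_{s,i}]=z_{s+1,i}$. Part (i) below is the simplest instance of Lazard elimination; see~\cite[Section 0.3]{Reu}.

\begin{lemma}\label{L:elimination}
\begin{itemize}
\item[(i)] The products $wb^q$, with $w$ a $Z$-word and $q\geq0$, form a basis of $T(V)$. In particular, the subalgebra generated by $Z$ is the tensor algebra $T(Z)$.
\item[(ii)] Taking the component of degree $s-1$ in $b$ defines a projection $\tau:L_s\to Z_s$. For $s\geq2$, the space $L_s$ has no component of higher degree in $b$.
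\item[(iii)] For $s\geq2$, the derivations $D_{a_i\to b}$ of $T(V)$ vanish on $Z_s$.
\end{itemize}
\end{lemma}
\begin{proof}
Order the words of each length in $a_1,\ldots,a_e,b$ lexicographically, with $b$ as the largest letter. The leading word of $z_{s,i}$ is $b^{s-1}a_i$. Every word is uniquely a product of such words followed by a power of $b$, which gives (i).

The space $L_s$ is spanned by the brackets $[v_1,[\ldots,[v_{s-1},v_s]\ldots]]$ of basis vectors. For $s\geq2$, such a bracket vanishes if $v_{s-1}=v_s=b$. Otherwise its degree in $b$ is at most $s-1$, and in case of equality it is $\pm z_{s,i}$ for some $i$. This gives (ii), the case $s=1$ being clear. For (iii), note that $D_{a_i\to b}$ commutes with $\ad b$ and maps $V$ into $\field b$.
\end{proof}

\section{Local maps}\label{S:local}

In this section $\lambda$ is a partition of $n$ with $k$ parts, of which $m_s$ are equal to $s$. Let
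\[
S^\lambda(L):=\bigotimes_sS^{m_s}(L_s)\ \supseteq\ S^\lambda(Z):=\bigotimes_sS^{m_s}(Z_s).
\]
The first space is spanned by the commutative products $\ell_1\circ\cdots\circ\ell_k$ of Lie polynomials whose degrees are the parts of $\lambda$.

\begin{definition}
A linear map $F:S^\lambda(L)\to\Vn$ is \emph{local} if
\[
F(\ell_1\circ\cdots\circ\ell_k)\in W(\ell_1,\ldots,\ell_k)
\]
for all such products.
\end{definition}

By Lemma~\ref{L:X}, each rearrangement $\beta$ of $\lambda$ defines a local map
\[
\xi_\beta(\ell_1\circ\cdots\circ\ell_k):=(\ell_1\cdots\ell_k)\cdot X_\beta.
\]

A local map $F$ has two kinds of symmetry. For any basis of $V$, the spaces $L_s$ are spanned by multihomogeneous elements, so $F$ preserves the corresponding multigrading. Likewise, $F$ sends $S^\lambda(Z)$ to $T(Z)$ and preserves the multigrading of any homogeneous basis of $Z$. Lemma~\ref{L:equivariant} therefore shows:
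\begin{itemize}
\item[(E1)] $F$ commutes with $GL(V)$ and with the derivations $D_{a_i\to b}$ of $T(V)$;
\item[(E2)] the restriction $F:S^\lambda(Z)\to T(Z)$ commutes with each $GL(Z_s)$ and with the derivations $D_{z\to z'}$ of $T(Z)$.
\end{itemize}

A \emph{monomial} will mean an element $\mon\in S^\lambda(Z)$ that is a commutative product of $Z$-letters. We let $\mon!$ be the product of the factorials of its exponents, and we call $\mon$ \emph{small} if $\mon!\neq0$ in $\field$. The \emph{content} $\overline{w}$ of a $Z$-word $w$ is the commutative product of its letters, and its \emph{shape} $\sh(w)$ is the sequence of their degrees. For any scalars $c_\beta$,
\begin{equation}\label{E:xi}
\sum_\beta c_\beta\,\xi_\beta(\mon)=\mon!\sum_{\overline{w}=\mon}c_{\sh(w)}\,w.
\end{equation}

\subsection{Independence}

\begin{proposition}\label{P:independent}
If $p=0$ or $n\leq(p-1)d$, the maps $\xi_\beta$ are linearly independent.
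\end{proposition}
\begin{proof}
Suppose $\sum c_\beta\xi_\beta=0$. If a small monomial exists, then all $c_\beta$ vanish by~\eqref{E:xi} and Lemma~\ref{L:elimination}(i). So assume that none exists. Then $p>0$ and $m_s>(p-1)e$ for some $s$. For $s\geq2$ we have $m_s\leq n/2\leq(p-1)e$. Hence
\[
m_1=(p-1)e+t\quad\text{with}\quad1\leq t\leq p-1.
\]
Choose a product $\mon''\in\bigotimes_{s\geq2}S^{m_s}(Z_s)$ of $Z$-letters with all exponents less than $p$, and put
\begin{align*}
\mon&=a_1^{p-1+t}\circ a_2^{p-1}\circ\cdots\circ a_e^{p-1}\circ\mon''\in S^\lambda(Z),\\
\mon'&=b^t\circ a_1^{p-1}\circ a_2^{p-1}\circ\cdots\circ a_e^{p-1}\circ\mon''\in S^\lambda(L).
\end{align*}
Let $G=\sum_{\overline{w}=\mon}c_{\sh(w)}w$ and $D=D_{a_1\to b}$. By Lemma~\ref{L:elimination}(iii), $D^tw$ is $t!$ times the sum of the products obtained from $w$ by changing $t$ of its factors $a_1$ to $b$. As $w$ varies, each ordering of the multiset of factors of $\mon'$ arises once. Therefore
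\[
(p-1)!^{\,e}\,\mon''!\;D^tG=\sum_\beta c_\beta\,\xi_\beta(\mon')=0,
\]
and so $D^tG=0$.

The element $G$ is multihomogeneous in $a_1,\ldots,a_e,b$. Its degree in $a_1$ is at least $p-1+t$, and its degree in $b$ is $n-k\leq n-m_1\leq p-1-t$. So for $0\leq i<t$, the element $D^iG$ has degree at least $p$ in $a_1$ and at most $p-2$ in $b$. Applying Lemma~\ref{L:injective} $t$ times gives $G=0$, and all $c_\beta$ vanish.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{L:rigid}
A local map that vanishes on one small monomial is zero.
\end{lemma}
\begin{proof}
Let $F$ be local with $F(\mon)=0$, where $\mon$ is small. Write $\mon=\mon_1\circ\mon''$, where $\mon_1=a_1^{\mu_1}\circ\cdots\circ a_e^{\mu_e}$ collects the letters of degree $1$.

For $2\leq s\leq n$, choose any $\ell_{s,1},\ldots,\ell_{s,e}\in L_s$ whose images under $\tau$ form a basis of $Z_s$, and put $\ell_{1,i}=a_i$. Write $\mon(\ell)$ and $w(\ell)$ for the result of substituting $\ell_{s,i}$ for $z_{s,i}$ in $\mon$ and in a $Z$-word $w$. Since $F$ is local, there are scalars $\gamma_w$ with
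\[
F(\mon(\ell))=\sum_{\overline{w}=\mon}\gamma_w\,w(\ell).
\]
Take the component of degree $n-k$ in $b$ on both sides. By Lemma~\ref{L:elimination}(ii), each factor $\ell_{s,i}$ must contribute its component of degree $s-1$. Since $F$ preserves the degree in $b$, we obtain
\[
F(\mon(\tau\ell))=\sum_{\overline{w}=\mon}\gamma_w\,w(\tau\ell).
\]
The substitution $z_{s,i}\mapsto\tau(\ell_{s,i})$ belongs to $\prod_sGL(Z_s)$. So the left side is zero by (E2), while the products $w(\tau\ell)$ are linearly independent. Hence all $\gamma_w$ vanish and $F(\mon(\ell))=0$.

Lemma~\ref{L:span}, applied to each $\tau:L_s\to Z_s$ with $s\geq2$, now shows that $F$ vanishes on
\[
\mon_1\otimes\bigotimes_{s\geq2}S^{m_s}(L_s).
\]
By (E1), we may replace $\mon_1$ here by $v_1^{\mu_1}\circ\cdots\circ v_e^{\mu_e}$ for any linearly independent $v_1,\ldots,v_e\in V$. These elements span $S^{m_1}(V)$, by Lemma~\ref{L:span} applied to $\tau:V\to Z_1$.
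\end{proof}

\subsection{Symmetry}
It remains to find a small monomial on which every local map agrees with a combination of the $\xi_\beta$. In characteristic zero this is immediate. In positive characteristic, it is where the bound $(p-1)(d-1)$ enters.

\begin{lemma}\label{L:symmetric}
Let $n$ be admissible, and exclude the case $k=n=d$. There is a small monomial $\mon$ such that, for every local map $F$, any two $Z$-words of content $\mon$ and of equal shape have the same coefficient in $F(\mon)$.
\end{lemma}
\begin{proof}
Let $F$ be local. For a $Z$-word $w$ whose shape rearranges $\lambda$, let $c(w)$ be the coefficient of $w$ in $F(\overline{w})$. By (E2),
\begin{equation}\label{E:permute}
c(\pi w)=c(w)
\end{equation}
for every permutation $\pi$ of the $Z$-letters that preserves degrees.

If $p=0$ or $n<p$, take $\mon=\prod_sz_{s,1}^{m_s}$. A word of this content is determined by its shape, so there is nothing to prove. If $n\leq d$, then $k\leq e$. We take $\mon$ without repeated letters and apply~\eqref{E:permute}.

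There remains the case $p\leq n<(p-1)e$, in which $e\geq2$. Put $e_1=e$ and $e_s=e-1$ for $s\geq2$. Since $m_s\leq n/s$ and $e/2\leq e-1$,
\begin{equation}\label{E:room}
m_s<(p-1)e_s\quad\text{for all }s.
\end{equation}
Call $z_{s,i}$ \emph{permitted} if $i\leq e_s$, and call $w$ \emph{good} if its letters are permitted and $\overline{w}$ is small. Good words exist by~\eqref{E:room}. We show that on good words, $c(w)/\overline{w}!$ depends only on $\sh(w)$. The content of any good word can then serve as $\mon$.

\smallskip
\emph{Step 1. Two good words of the same shape are joined by a sequence of good words of that shape, each differing from the next in one position.}

Suppose that $w$ and $w'$ differ in position $t$, where $w'$ has the letter $z$ of degree $s$. If $z$ occurs $p-1$ times in $w$, then one of these occurrences is in a position where $w'$ does not have $z$. Replace that occurrence by a permitted letter of degree $s$ that occurs fewer than $p-1$ times in $w$; there is one by~\eqref{E:room}. This does not increase the number of positions in which the two words differ. In either case $z$ now occurs fewer than $p-1$ times, so we can put it in position $t$, which decreases that number.

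\smallskip
\emph{Step 2. Changing a letter of degree $s\geq2$.}

Let the good word $w$ have a letter $z$ of degree $s$ in position $t$, and let $z$ occur $\mu$ times in $w$. Let $w_0$ be obtained by putting $z_{s,e}$ in position $t$, and let $D=D_{z\to z_{s,e}}$. Then $D\overline{w}=\mu\,\overline{w_0}$, so $DF(\overline{w})=\mu F(\overline{w_0})$ by (E2). As $z_{s,e}$ does not occur in $w$, comparing the coefficients of $w_0$ gives $c(w)=\mu\,c(w_0)$. Also $\overline{w}!=\mu\,\overline{w_0}!$. Hence $c(w)/\overline{w}!=c(w_0)/\overline{w_0}!$, and the right side does not depend on $z$.

\smallskip
\emph{Step 3. Changing a letter of degree $1$.}

There may be no unused $Z$-letter of degree $1$, and we use $b$ in its place. Consider good words $P_0aQ_0$ and $P_0a'Q_0$ with $a,a'\in\{a_1,\ldots,a_e\}$. Let $\mon_0$ be the content of $P_0Q_0$. Let $\mu$ be the exponent of $a$ in $\mon_0\circ a$ and $\mu'$ the exponent of $a'$ in $\mon_0\circ a'$. Both are nonzero in $\field$. For $Z$-words $P,Q$ such that $PQ$ has content $\mon_0$, put
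\[
\rho(P,Q):=\frac{c(PaQ)}{\mu}-\frac{c(Pa'Q)}{\mu'}.
\]
We must show that $\rho(P_0,Q_0)=0$.

By Lemma~\ref{L:elimination}(iii), $D_{a\to b}(\mon_0\circ a)=\mu\,\mon_0\circ b$. So (E1) gives
\[
\mu\,F(\mon_0\circ b)=D_{a\to b}F(\mon_0\circ a)=\sum_{P,Q}c(PaQ)\,PbQ.
\]
The same holds for $a'$, and therefore $\sum\rho(P,Q)PbQ=0$. We can repeat this computation with $\pi\mon_0$ in place of $\mon_0$, where $\pi$ is any permutation of the $Z$-letters that preserves degrees and fixes $a_1,\ldots,a_e$. In view of~\eqref{E:permute}, the result is
\begin{equation}\label{E:relation}
\sum_{P,Q}\rho(P,Q)\,(\pi P)\,b\,(\pi Q)=0.
\end{equation}
We expand~\eqref{E:relation} in the basis of Lemma~\ref{L:elimination}(i) by means of
\[
PbQ=PQb+\sum_{Q=Q'zQ''}PQ'[b,z]Q'',
\]
where the sum is over the positions of $Q$. Write $P_0Q_0=v_1\cdots v_{k-1}$ with $Z$-letters $v_i$, and let $\rho_i=\rho(v_1\cdots v_i,\,v_{i+1}\cdots v_{k-1})$ for $0\leq i\leq k-1$.

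With $\pi$ the identity, the coefficient of $v_1\cdots v_{k-1}b$ gives $\rho_0+\cdots+\rho_{k-1}=0$. Now let $1\leq t\leq k-1$ and $s=\deg v_t$. The letter $z_{s+1,e}$ does not occur in $\mon_0$. So we can choose $\pi$, moving only letters of degree $s+1$, such that $[b,v_t]$ does not occur in $\pi\mon_0$. Consider the $Z$-word
\[
\pi(v_1\cdots v_{t-1})\,[b,v_t]\,\pi(v_{t+1}\cdots v_{k-1}).
\]
Its letter in position $t$ can only have been created by a bracket with $b$. Hence this word arises exactly from the pairs $(P,Q)$ with $PQ=v_1\cdots v_{k-1}$ in which $P$ has fewer than $t$ letters. Its coefficient gives $\rho_0+\cdots+\rho_{t-1}=0$. Thus all partial sums of the $\rho_i$ vanish, and so do all $\rho_i$. One of them is $\rho(P_0,Q_0)$.
\end{proof}

\begin{proposition}\label{P:local}
If $n$ is admissible, the maps $\xi_\beta$, with $\beta$ a rearrangement of $\lambda$, form a basis of the space of local maps $S^\lambda(L)\to\Vn$.
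\end{proposition}
\begin{proof}
They are independent by Proposition~\ref{P:independent}. Let $F$ be local. Outside the case $k=n=d$, Lemma~\ref{L:symmetric} and~\eqref{E:xi} provide a small monomial $\mon$ and scalars $c_\beta$ such that $F-\sum c_\beta\xi_\beta$ vanishes on $\mon$. This difference is local, so it is zero by Lemma~\ref{L:rigid}.

If $k=n=d$, then $S^\lambda(L)=S^n(V)$. Let $v_1,\ldots,v_n$ be a basis of $V$. By (E1), $F(v_1\circ\cdots\circ v_n)$ is invariant under permutations of this basis, so it equals $c\,\xi_\lambda(v_1\circ\cdots\circ v_n)$ for a scalar $c$. By (E1) again, $F-c\,\xi_\lambda$ vanishes on the product of the elements of any basis. These products span $S^n(V)$, by Lemma~\ref{L:span} applied to the identity of $V$.
\end{proof}

\section{The descent algebra}\label{S:descent}

\subsection{The admissible range}

\begin{lemma}\label{L:faithful}
Assume that $p=0$ or $n\leq(p-1)d$. If $\phi=\sum c_\beta X_\beta$ annihilates all Lie monomials with at most $k$ factors, then $c_\beta=0$ whenever $\beta$ has at most $k$ parts. In particular, $\SolA$ acts faithfully on $\Vn$.
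\end{lemma}
\begin{proof}
Suppose not. Choose $\beta_0$ with $c_{\beta_0}\neq0$ and with as few parts as possible, and let $\lambda$ be the partition that rearranges it. By Lemma~\ref{L:X}, on Lie monomials whose factors have degrees $\lambda$, the element $\phi$ acts as $\sum c_\beta\xi_\beta$, summed over the rearrangements $\beta$ of $\lambda$. This map is nonzero by Proposition~\ref{P:independent}, a contradiction.
\end{proof}

\begin{theorem}\label{T:descent}
Let $n$ be admissible and let $f:\Vn\to\Vn$ be a linear map such that
\begin{equation}\label{E:GR}
f(\ell_1\cdots\ell_k)\in W(\ell_1,\ldots,\ell_k)
\end{equation}
for all Lie polynomials $\ell_1,\ldots,\ell_k$ of total degree $n$. Then $f$ is induced by a unique element of $\SolA$.
\end{theorem}
\begin{proof}
Uniqueness is Lemma~\ref{L:faithful}. For existence, suppose that $f$ annihilates all Lie monomials with fewer than $k$ factors; this is vacuous for $k=1$. Exchanging two adjacent factors of $\ell_1\cdots\ell_k$ changes it by a Lie monomial with $k-1$ factors. So $f(\ell_1\cdots\ell_k)$ is symmetric in the $\ell_i$, and it defines a local map on $S^\lambda(L)$ for each partition $\lambda$ of $n$ with $k$ parts.

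By Proposition~\ref{P:local} and Lemma~\ref{L:X}, some combination of the $X_\beta$, with $\beta$ having $k$ parts, agrees with $f$ on all Lie monomials with at most $k$ factors. We subtract it from $f$; the difference still satisfies~\eqref{E:GR}. After doing this for $k=1,\ldots,n$ we are left with the zero map.
\end{proof}

\subsection{Beyond the admissible range}
We use the theorem of De Concini and Procesi~\cite[Theorem 4.1]{DP}: over an infinite field, every endomorphism of $\Vn$ that commutes with $GL(V)$ is induced by an element of the group algebra of $S_n$. Solvability of a linear system is unaffected by field extension. So, over any $\field$, an endomorphism of $\Vn$ is induced by an element of $\field S_n$ as soon as it commutes with the general linear group over an algebraic closure of $\field$.

\begin{proposition}\label{P:exotic}
If $n$ is not admissible, there is an endomorphism $f$ of $\Vn$ that is induced by an element of $\field S_n$, factors through the projection $\Vn\to S^n(V)$, and is not induced by any element of $\SolA$.
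\end{proposition}
\begin{proof}
We have $p>0$, $n\geq p$, $n>d$, and $n\geq(p-1)(d-1)$.

\smallskip
\emph{Case 1: $n\leq(p-1)d$.} Then $p$ is odd, and $h:=(p-1)d-n$ satisfies $0\leq h\leq p-1$. Let $A$ be the quotient of the symmetric algebra of $V$ by the ideal generated by the $p$-th powers of the elements of $V$. Its component of degree $(p-1)d$ is the one-dimensional representation $\det^{p-1}$. Multiplication gives a nonzero map from $S^n(V)\otimes V^{\otimes h}$ to this component. Since $V^*\otimes\det\cong\Lambda^{d-1}V$, we obtain a nonzero map
\[
S^n(V)\longrightarrow(V^*)^{\otimes h}\otimes{\det}^{p-1}\cong(\Lambda^{d-1}V)^{\otimes h}\otimes(\Lambda^dV)^{\otimes(p-1-h)}.
\]
We embed the exterior powers as alternating tensors. As $h(d-1)+(p-1-h)d=n$, this defines a nonzero endomorphism $f$ of $\Vn$ that factors through $S^n(V)$. The construction is equivariant over every extension of $\field$, so $f$ is induced by an element of $\field S_n$.

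At least one of the exterior powers has degree at least $2$. This is clear if $d\geq3$, and if $d=2$ it holds because $p-1-h=n-p+1\geq1$. So some transposition acts as $-1$ on the image of $f$.

Suppose that $f$ is induced by $\phi\in\SolA$. A Lie monomial with fewer than $n$ factors maps to zero in $S^n(V)$, so $\phi$ annihilates it. By Lemma~\ref{L:faithful}, $\phi$ is a multiple of $X_{(1,\ldots,1)}=\sum_{\sigma\in S_n}\sigma$. Then every transposition acts trivially on the image of $f$. This is impossible, since $p$ is odd and $f\neq0$.

\smallskip
\emph{Case 2: $n>(p-1)d$.} Let $v_1,\ldots,v_d$ be a basis of $V$. For $\mu=(\mu_1,\ldots,\mu_d)$ with sum $n$, let $\mu!=\prod_i\mu_i!$, and let $\Sigma_\mu$ be the sum of the words of multidegree $\mu$ in the $v_i$. Over $\Z$, the element $\sum_\sigma\sigma$ sends each such word to $\mu!\,\Sigma_\mu$. Let $\nu$ be the least $p$-adic valuation of any $\mu!$, and call $\mu$ \emph{minimal} if it attains $\nu$. Then $p^{-\nu}\sum_\sigma\sigma$ acts by an integer matrix, and we let $f$ be its reduction modulo $p$. The integer matrix commutes with the $n$-th tensor power of a matrix of indeterminates, so $f$ is induced by an element of $\field S_n$. It factors through $S^n(V)$. For minimal $\mu$, it sends $v_1^{\mu_1}\cdots v_d^{\mu_d}$ to a nonzero multiple of $\Sigma_\mu$.

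The element $v_1^p$ of $T(V)$ is primitive. Let $q=\lfloor\mu_1/p\rfloor$, and write $v_1^{\mu_1}\cdots v_d^{\mu_d}$ as a product of $q$ copies of $v_1^p$ and of single letters. By Lemma~\ref{L:X}, an element of $\SolA$ sends it to a combination of words each of which contains $q$ disjoint blocks $v_1^p$ of consecutive letters. It therefore suffices to find a minimal $\mu$ and a word of multidegree $\mu$ that does not contain $q$ such blocks.

Start from any minimal $\mu$. Some entry $\mu_i$ is at least $p$. If another entry $\mu_{i'}$ is at most $p-2$, moving one unit from $\mu_i$ to $\mu_{i'}$ multiplies $\mu!$ by $(\mu_{i'}+1)/\mu_i$ and so preserves minimality. Repeating this and renumbering, we may assume that $\mu_1\geq p$ and that all entries are at least $p-1$. If $n-\mu_1\geq2$, we separate the letters $v_1$ into runs of lengths $p-1$, $1$, and $\mu_1-p$. The resulting word has only $q-1$ disjoint blocks, as required.

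Otherwise $p=d=2$ and $\mu=(n-1,1)$. If $n$ is odd, the word $v_1v_2v_1^{n-2}$ has only $q-1$ disjoint blocks. If $n\geq6$ is even, then $(n-3,3)$ is also minimal, because the ratio of the two products of factorials is $6/((n-1)(n-2))$, and the three runs above can be used.

This leaves $p=d=2$ and $n=4$, where we use a different map:
\[
f(t_1t_2t_3t_4)=[t_1,t_3][t_2,t_4]+\sum_{\{i<i'\}\sqcup\{l<l'\}=[4]}[t_i,t_{i'}]\,t_lt_{l'}\qquad(t_i\in V).
\]
It is induced by an element of $\field S_4$. With $\omega=[v_1,v_2]$, it sends every word of multidegree $(4,0)$, $(3,1)$, $(2,2)$, $(1,3)$, $(0,4)$ to $0$, $\omega v_1^2$, $\omega^2$, $\omega v_2^2$, $0$, respectively. So it factors through $S^4(V)$. The image $\omega^2$ of $v_1^2v_2^2$ involves $v_1v_2v_1v_2$, which has no block $v_1^2$. Hence this $f$ is not induced by an element of the descent algebra.
\end{proof}

\begin{example}
Let $p=d=3$ and $n=4$, and let $a,b,c$ be a basis of $V$. Up to a scalar, the map of Case 1 sends each rearrangement of $aabb$ to $[a,b][a,b]$, sends each rearrangement of $aabc$ to $-[a,b][a,c]-[a,c][a,b]$, and annihilates the words in which a letter occurs three or more times. The remaining values are obtained by permuting $a,b,c$.
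\end{example}

\section{The characterization of the peak algebras}\label{S:main}

We return to the setting of Section~\ref{S:bases}, with $r\geq2$ and $0\leq j\leq\lfloor n/r\rfloor$.

\begin{definition}\label{D:E}
Let $\EE_n^{r,j}(V)$ be the space of all linear maps $f:\Vn\to\Vn$ such that, for all singular Lie polynomials $x_1,\ldots,x_u$ and regular Lie polynomials $y_1,\ldots,y_v$ of total degree $n$ (with $u,v\geq0$),
\begin{align}
f(x_1\cdots x_uy_1\cdots y_v)&\in x_1\cdots x_u\,W(y_1,\ldots,y_v),\label{E:preserve}\\
f(x_1\cdots x_uy_1\cdots y_v)&=0\quad\text{if }\deg(x_1\cdots x_u)>rj.\label{E:kill}
\end{align}
\end{definition}

For $j=\lfloor n/r\rfloor$ the second condition is empty. In particular, $\EE_n^{2,\lfloor n/2\rfloor}(V)$ is the algebra of all endomorphisms that preserve the subspaces~\eqref{E:intro}.

\begin{lemma}\label{L:sort}
Every $f\in\EE_n^{r,j}(V)$ satisfies~\eqref{E:GR}.
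\end{lemma}
\begin{proof}
We use induction on $k$. Move the singular factors of $\ell_1\cdots\ell_k$ to the left by exchanging adjacent factors. By~\eqref{E:preserve}, $f$ sends the resulting product into $W(\ell_1,\ldots,\ell_k)$. Each exchange contributes a Lie monomial with $k-1$ factors, namely the bracket of two of the $\ell_i$ and the other $k-2$ of them. All rearrangements of such a monomial lie in $W(\ell_1,\ldots,\ell_k)$, and the induction hypothesis applies to it.
\end{proof}

When $d=2$, any two Lie polynomials of degree $2$ commute. This produces additional endomorphisms. For $p\neq2$, let
\[
\theta:=X_{(2)}-\tfrac12X_{(1,1)},\quad\text{so that}\quad(vv')\cdot\theta=\tfrac12[v,v']\quad(v,v'\in V).
\]

\begin{lemma}\label{L:theta}
Let $r=d=2$ and $p\neq2$. If $i\leq j$ and $\alpha$ is a composition of $n-2i$ into odd parts, then $\theta^{\ast i}\ast\Gamma_\alpha$ induces an element of $\EE_n^{2,j}(V)$.
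\end{lemma}
\begin{proof}
Expand $(x_1\cdots x_uy_1\cdots y_v)\cdot(\theta^{\ast i}\ast\Gamma_\alpha)$ by~\eqref{E:convolution} and consider a nonzero term. By Lemma~\ref{L:singular}, all of $x_1,\ldots,x_u$ are assigned to the factors $\theta$. So their total degree is at most $2i$, which gives~\eqref{E:kill}. Each factor $\theta$ receives either one of the $x$'s, which it fixes, or two of the $y$'s of degree $1$, which it sends to half their bracket. These outputs lie in the one-dimensional space $L_2$. We may therefore reorder them so that $x_1,\ldots,x_u$ come first and in this order. Together with Lemma~\ref{L:X}, this gives~\eqref{E:preserve}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
Let $\field$ be a field of characteristic $p\geq0$ and $V$ a vector space of dimension $d\geq2$. Let $r\geq2$ and $0\leq j\leq\lfloor n/r\rfloor$. The action on $\Vn$ defines a linear map
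\[
\iota:\PP_n^{r,j}\longrightarrow\EE_n^{r,j}(V).
\]
\begin{itemize}
\item[(a)] $\iota$ is injective if and only if $p=0$ or $n\leq(p-1)d$.
\item[(b)] $\iota$ is surjective if and only if both of the following hold:
\begin{itemize}
\item[$\bullet$] $p=0$ or $n<\max\{p,\ d+1,\ (p-1)(d-1)\}$;
\item[$\bullet$] $d\geq3$, or $r\geq3$, or $j\leq1$.
\end{itemize}
In that case $\iota$ is bijective.
\item[(c)] Suppose that the first condition of \textup{(b)} holds and the second fails. Then a basis of $\EE_n^{2,j}(V)$ is induced by a basis of $\PP_n^{2,j}$ together with the elements $\theta^{\ast i}\ast\Gamma_\alpha$, where $2\leq i\leq j$ and $\alpha$ is a composition of $n-2i$ into odd parts.
\end{itemize}
\end{theorem}
\begin{proof}
Repeated use of~\eqref{E:singular}, followed by Lemma~\ref{L:X}, shows that $\iota$ takes values in $\EE_n^{r,j}(V)$.

The condition in (a) is sufficient by Lemma~\ref{L:faithful}. If $p>0$ and $n>(p-1)d$, each word of length $n$ in a basis of $V$ repeats some letter at least $p$ times. So the nonzero element $\Gamma_1^{\ast n}=\sum_\sigma\sigma$ of $\PP_n^{r,j}$ acts by zero. This proves (a).

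Suppose that $n$ is not admissible, and let $f$ be as in Proposition~\ref{P:exotic}. Since $f$ factors through $S^n(V)$, it annihilates every Lie monomial with a factor of degree at least $2$, and in particular every one with a singular factor. Since $f$ comes from $\field S_n$, it sends $v_1\cdots v_n$ into $W(v_1,\ldots,v_n)$ for all $v_i\in V$. Hence $f$ belongs to $\EE_n^{r,j}(V)$ but not to the image of $\iota$.

From now on $n$ is admissible, so that $\SolA$ acts faithfully. By Lemma~\ref{L:sort} and Theorem~\ref{T:descent}, we may regard $\EE:=\EE_n^{r,j}(V)$ as a subspace of $\SolA$.

Let $\mathcal{B}$ be the set of compositions of $n$ of the form $(s^u,\alpha)$, that is, $u\geq0$ parts equal to a singular integer $s$ followed by a regular composition $\alpha$, such that
\[
su\leq rj\qquad\text{and}\qquad(u\leq1\ \text{ or }\ s=d=2).
\]
For $\beta=(s^u,\alpha)\in\mathcal{B}$, put
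\[
B_\beta:=\begin{cases}1_{su}\ast\Gamma_\alpha&\text{if }u\leq1,\\ \theta^{\ast u}\ast\Gamma_\alpha&\text{if }u\geq2.\end{cases}
\]
Elements of the second kind occur exactly when $r=d=2$ and $j\geq2$. Then $n\geq4$, so admissibility forces $p\neq2$ and $\theta$ is defined. Every $B_\beta$ lies in $\EE$, by the first paragraph and Lemma~\ref{L:theta}. Moreover, $B_\beta$ is $X_\beta$ plus a combination of $X_{\beta'}$ with more parts, so the $B_\beta$ are linearly independent. Both (b) and (c) follow once we show that they span $\EE$.

Let $\phi=\sum c_\beta X_\beta$ be a nonzero element of $\EE$, and let $k$ be the least number of parts of a composition $\beta$ with $c_\beta\neq0$. We claim that every $\beta$ with $k$ parts and $c_\beta\neq0$ belongs to $\mathcal{B}$. Given the claim, we subtract the corresponding terms $c_\beta B_\beta$ from $\phi$. This either gives zero or increases $k$, and the proof ends by iteration.

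To prove the claim, fix such a $\beta$ and let $\lambda$ be the partition that rearranges it. If $\beta$ is regular, it belongs to $\mathcal{B}$. Otherwise $k<n$, and Lemma~\ref{L:symmetric} provides a small monomial
\[
\mon=x_1\circ\cdots\circ x_u\circ y_1\circ\cdots\circ y_v\in S^\lambda(Z),
\]
where the $x_i$ are singular $Z$-letters, the $y_i$ are regular $Z$-letters, and $u\geq1$. By Lemma~\ref{L:X} and~\eqref{E:xi},
\begin{equation}\label{E:leading}
(x_1\cdots x_uy_1\cdots y_v)\cdot\phi=\mon!\sum_{\overline{w}=\mon}c_{\sh(w)}\,w\neq0.
\end{equation}
By~\eqref{E:kill}, $\deg(x_1\cdots x_u)\leq rj$. By~\eqref{E:preserve}, every $Z$-word that occurs in~\eqref{E:leading} begins with $x_1\cdots x_u$. But the sum in~\eqref{E:leading} does not depend on the order in which the $x_i$ were listed. So they are all equal to one letter $x$, of degree $s$ say, and $u!\neq0$ in $\field$ because $\mon$ is small. It also follows that each rearrangement of $\lambda$ with a nonzero coefficient in $\phi$ has the form $(s^u,\alpha)$ with $\alpha$ regular. In particular $\beta$ has this form. We can thus write~\eqref{E:leading} as $u!\,x^uR$, where
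\[
R:=\sum_\alpha c_{(s^u,\alpha)}\,(y_1\cdots y_v)\cdot X_\alpha\neq0
\]
and $\alpha$ runs over the rearrangements of the regular parts of $\lambda$.

Suppose that $u\geq2$ and that some $x'\in L_s$ is not a multiple of $x$. By Lemma~\ref{L:X},
\[
(x'x^{u-1}y_1\cdots y_v)\cdot\phi=(u-1)!\sum_{i=0}^{u-1}x^i\,x'\,x^{u-1-i}R.
\]
By~\eqref{E:preserve}, this element lies in $x'\,T(V)$. Apply to its first $s$ tensor factors a linear form that takes the value $0$ on $x'$ and $1$ on $x$. We get
\[
(u-1)!\sum_{i=1}^{u-1}x^{i-1}\,x'\,x^{u-1-i}R=0.
\]
This is false, since distinct words of equal length in $x$ and $x'$ are linearly independent. So $u\leq1$ or $\dim L_s=1$.

Finally, $\dim L_s\geq\dim Z_s=d-1$, and for $s\geq3$ the elements $(\ad b)^{s-1}(a_1)$ and $(\ad a_1)^{s-1}(b)$ are linearly independent. So $\dim L_s=1$ forces $s=d=2$. Hence $\beta\in\mathcal{B}$, as claimed.
\end{proof}

Taking $r=2$ and $j=\lfloor n/2\rfloor$, we obtain the statement announced for the peak algebra. Let $\Ann(\Vn)$ denote the annihilator of $\Vn$ in $\field S_n$.

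\begin{corollary}\label{C:peak}
Let $n\geq4$. Every linear endomorphism of $\Vn$ that preserves the subspaces~\eqref{E:intro} is induced by an element of $\PP_n$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $p=0$ and $d\geq3$;
\item[(ii)] $p$ is odd, $d\geq3$, and $n<(p-1)(d-1)$;
\item[(iii)] $p=2$ and $d\geq n$.
\end{itemize}
In these cases the element is unique, and the elements of $\field S_n$ that preserve the subspaces~\eqref{E:intro} are those of $\PP_n\oplus\Ann(\Vn)$.

If $d=2$, and $p=0$ or $p>n$, the endomorphisms that preserve the subspaces~\eqref{E:intro} are induced by a subalgebra of $\SolA$ that acts faithfully, contains $\PP_n$, and has dimension $f_n+f_{n-4}$.
\end{corollary}
\begin{proof}
Only the last dimension needs comment. There are $f_n$ pairs $(i,\alpha)$ with $i\geq0$ and $\alpha$ a composition of $n-2i$ into odd parts. Replacing $i$ by $i-2$ shows that $f_{n-4}$ of them have $i\geq2$.
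\end{proof}

\begin{example}
Let $p=0$, $n=4$, and let $V$ have basis $a,b$. By~\eqref{E:singular}, an element of $\PP_4$ multiplies $[a,b]^2$ and the elements of $L_4$ by one and the same scalar. The element $\theta\ast\theta$ multiplies $[a,b]^2$ by $2$ and annihilates $L_4$. It preserves all the subspaces~\eqref{E:intro}, and it enlarges the five-dimensional algebra $\PP_4$ to an algebra of dimension six. A third letter $c$ excludes it, because
\[
([a,b][a,c])\cdot(\theta\ast\theta)=[a,b][a,c]+[a,c][a,b].
\]
\end{example}

When $d\geq n$, both conditions of Theorem~\ref{T:main}(b) hold and $\Ann(\Vn)=0$. So Theorems 7.5 and 7.8 of~\cite{ANO} are valid over every field. At the other extreme, let $p=0$ and $d=2$. The case $r>n$ then gives the theorem of Garsia and Reutenauer, and the case $r=2$, $j=0$ gives Schocker's theorem, each with two letters and for arbitrary endomorphisms.

\begin{remark}\label{R:infinite}
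If $V$ is infinite-dimensional, $\iota$ is bijective over every field. Indeed, by~\eqref{E:preserve}, an element of $\EE_n^{r,j}(V)$ restricts to an element of $\EE_n^{r,j}(U)$ for each finite-dimensional subspace $U$ of $V$. When $\dim U\geq\max\{n,2\}$, this restriction is induced by a unique element of $\PP_n^{r,j}$. By uniqueness, the element does not depend on $U$.
\end{remark}

\begin{remark}\label{R:primitive}
In positive characteristic $T(V)$ has primitive elements outside $L$, such as $v^p$, and one may impose~\eqref{E:preserve} and~\eqref{E:kill} for all homogeneous primitive elements. The criterion for $\iota$ to be bijective stays the same. Section~\ref{S:bases} uses only primitivity, so the smaller space still contains the image of $\iota$, and the criterion remains sufficient. As for necessity, $\iota$ is not injective when $n>(p-1)d$. The map in Case 1 of Proposition~\ref{P:exotic} satisfies the stronger conditions, since it factors through $A$ and the primitive elements of degree at least $2$ in the symmetric algebra are combinations of $p$-th powers. In the situation of Theorem~\ref{T:main}(c) we have $n<p$, and in degrees below $p$ all primitive elements lie in $L$.
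\end{remark}

\end{document}
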